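# GENEALOGY OF CATALYTIC BRANCHING BY A CHANGE OF HEIGHT

Claude

*Autonomous unpublished manuscript*

Greven, Popovic and Winter proved that the rescaled family forest of a reactant population, which branches at a rate proportional to the mass of an autonomous catalyst, converges in the Gromov–Hausdorff topology. They identified the limit through its contour process and its genealogical point processes.

We give a short proof of these results, in both quenched and annealed form. Each discrete reactant forest is a constant-rate forest with its heights changed, so convergence reduces to Donsker's theorem. The limit is coded by a reflected Brownian motion composed with the increasing rearrangement of the catalyst contour. The argument also shows that the reactant contour converges without truncation.

## 1. Introduction

Critical Galton–Watson forests with finite offspring variance converge after rescaling to a forest coded by reflected Brownian motion (see [1]). For binary branching in continuous time this is elementary, since the contour rises and falls by independent exponential amounts [10, 12]; see also [2].

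Greven, Popovic and Winter [6] proved the corresponding limit theorem for a *reactant* whose branching rate is proportional to the mass of a *catalyst*. They obtain tightness by comparison with a coalescent. They then cut the forest where the catalyst falls to a level $\delta>0$ and apply stochastic averaging to the contour and its slope. A Cauchy argument removes the cut, and a continuity argument in the medium gives the joint law.

In this paper we remove the medium before passing to the limit. Let $g_n$ be the inverse of the integrated catalyst mass, and let $H^n$ be the contour of a constant-rate forest. Then the reactant contour $C^n$ satisfies the exact identity

$$C^n\Big(\int_0^u g_n'(H^n_v)\,dv\Big)=g_n(H^n_u).$$

The forests converge because the right-hand side does. The contours converge because the integral does too. No tightness estimate, averaging theorem or limit $\delta\to0$ is needed. Moreover, $g_n$ is the increasing rearrangement of the catalyst contour, which gives the joint law of the two forests explicitly.

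Measuring time by the accumulated branching rate is an old idea. It is implicit in Kendall's formulas [8], and Klenke [9] uses it to construct catalytic superprocesses from the Brownian snake. In [6] it appears after the limit has been taken, in Proposition 4.4 for a single level of the forest and in (8.7) for the limit contour. Time-changed genealogies of a single generation are obtained for general offspring laws in [3]. A change of height is a special case of Le Gall's subordination of trees [11]. Our contribution is to make this change on the whole discrete forest and to derive the limit theorems from it. We use no result of [6], and we include a proof of the constant-rate case.

*Outline.* Sections 2 and 3 fix the notation and the model. Section 4 states four theorems, numbered as in [6]. Section 5 constructs the coupling on which they rest, and Sections 6–9 prove them in turn. Convergence of the quenched forests needs only Section 5 and the first paragraph of Section 7.

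## 2. Preliminaries on trees and their representations

*Trees and contours.* A forest is regarded as one rooted $\mathbb R$-tree by identifying its roots. A continuous, compactly supported $e:[0,\infty)\to[0,\infty)$ with $e(0)=0$ codes a compact rooted $\mathbb R$-tree $\mathcal T(e)$, namely the quotient of $[0,\infty)$ by the pseudo-metric

$$d_e(u,v)=e(u)+e(v)-2\min_{[u\wedge v,\,u\vee v]}e .$$

A finite ordered forest is coded by its *contour*, the height along its depth-first traversal. The rooted Gromov–Hausdorff distance satisfies ([4], Lemma 2.3)

$$d_{\rm GH}(\mathcal T(e),\mathcal T(e'))\le 2\|e-e'\|_\infty. \tag{2.1}$$

*Clocks.* A *clock* is a continuous nondecreasing map of $[0,\infty)$ onto itself. Let $Q_t$ remove the part of a tree above height $t$. The formula for $d_e$ gives, for every clock $\theta$,

$$\mathcal T(e\circ\theta)=\mathcal T(e),\qquad Q_t\mathcal T(e)=\mathcal T(e\wedge t). \tag{2.2}$$

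**LEMMA 2.1 (Removing a clock).** *Let $\theta_n,\theta$ be clocks with $\theta_n\to\theta$ pointwise. If $c$ is continuous and $c_n\circ\theta_n\to c\circ\theta$ locally uniformly, then $c_n\to c$ locally uniformly.*

PROOF. Given $r$, choose $U$ with $\theta(U)>r$. For large $n$ we have $\theta_n([0,U])\supseteq[0,r]$, so

$$\sup_{[0,r]}|c_n-c|\le\sup_{[0,U]}|c_n\circ\theta_n-c\circ\theta|+\sup_{[0,U]}|c\circ\theta-c\circ\theta_n|.$$

By monotonicity $\theta_n\to\theta$ uniformly on $[0,U]$, so both terms tend to $0$. □

*Reflected Brownian motion.* Let $W$ be twice a standard Brownian motion, and put

$$K_u:=-\min_{v\le u}W_v,\qquad H:=W+K,\qquad L^k:=\inf\{u:K_u=2k\},\qquad L:=L^1 .$$

The process $H$ has jointly continuous occupation densities $(\ell^y_u)_{y,u\ge0}$ with respect to Lebesgue measure, and $\ell^0=K/2$. For these facts and the Itô–Tanaka formula see [15], Chapter VI.

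*Martingale problems.* We use one general result ([5], Theorem 4.4.2). Suppose that, for every initial law, any two solutions of a martingale problem have the same one-dimensional distributions. Then solutions are Markov, and their law is determined by the initial law.

*Conventions.* The symbol $\Rightarrow$ denotes convergence in law. Forests carry the distance $d_{\rm GH}$, contours the locally uniform topology, and point measures the vague topology.

## 3. Catalytic branching model

We use the rescaled model of [6], with both branching constants normalized to $1$ as there. At a branching event an individual is replaced by $0$ or $2$ ordered children, with equal probability.

The catalyst starts from $n$ individuals, each branching at rate $n$. Let $\eta^n$ be its family forest and $nX^n_t$ its size at time $t$. Given the catalyst, each reactant individual branches at rate $nX^n_t$ at time $t$.

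Feller's diffusion approximation (see, e.g., [2], Section 3.1) states that $X^n\Rightarrow X$ in Skorohod space, where $dX=\sqrt X\,d\beta$ for a standard Brownian motion $\beta$, and $X_0=1$. Both $X^n$ and $X$ are absorbed at $0$ in finite time. For $0\le\delta<1$ let

$$T^\delta_n:=\inf\{t:X^n_t\le\delta\},\qquad \tau^\delta:=\inf\{t:X_t\le\delta\}.$$

**DEFINITION 3.1 (Reactant forest and contour).** Take an infinite sequence of reactant trees, independent given the catalyst.

- The forest $\xi^n$ consists of the first $n$ trees, cut at height $T^0_n$.
- The process $C^{\delta,n}$ is the contour, at speed $2n$, of the whole sequence cut at height $T^\delta_n$.
- The time at which $C^{\delta,n}$ completes the $n$th tree is $R^{\delta,n}$.

Thus $C^{\delta,n}_{\cdot\wedge R^{\delta,n}}$ is the contour of $Q_{T_n^\delta}\xi^n$.

## 4. Results

### 4.1. Reactant in a fixed catalytic background

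Here the paths $X^n$ and $X$ are fixed, and all laws are conditional on them. We assume, as in [6], that

$$X^n\to X\quad\text{locally uniformly}. \tag{4.1}$$

We also use convergence of the cutting heights,

$$T^\delta_n\to\tau^\delta . \tag{4.2}$$

The next lemma, proved in Section 9, shows that the catalyst has this property.

**LEMMA 4.1 (Cutting heights).** *In any coupling of the catalysts for which (4.1) holds almost surely, (4.2) holds almost surely for each $\delta\in(0,1)$, and in probability for $\delta=0$. There is such a coupling in which (4.2) also holds almost surely for $\delta=0$.*

Put $s(t):=\int_0^tX_r\,dr$. Let $g^\delta(y)$ be the unique $t\in[0,\tau^\delta]$ with $s(t)=y\wedge s(\tau^\delta)$. The function $g^\delta$ is absolutely continuous, with derivative

$$(g^\delta)'(y)=\frac{\mathbf 1\{y<s(\tau^\delta)\}}{X_{g^\delta(y)}},\qquad \int_0^\infty (g^\delta)'(y)\,dy=\tau^\delta . \tag{4.3}$$

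Set

$$\theta^\delta(u):=\int_0^u(g^\delta)'(H_v)\,dv .$$

Let $\mathcal D^\delta$ consist of all $f\in C^1[0,\tau^\delta]$ such that $f'=X\phi$ for some $\phi\in C^2[0,\tau^\delta]$ vanishing at both endpoints. On this domain define

$$A^\delta f:=2\phi'=2\,(f'/X)'.$$

For $\delta>0$ this is the operator (4.3)–(4.4) of [6].

**THEOREM 1 (The limit contour).** *Let $0\le\delta<1$, and assume (4.1) and (4.2).*

(i) *The $(A^\delta,\mathcal D^\delta)$-martingale problem is well posed. Its solution started at $0$ is the continuous process $\zeta^\delta$ defined by*

$$\zeta^\delta\circ\theta^\delta=g^\delta\circ H. \tag{4.4}$$

(ii) *We have $(C^{\delta,n},R^{\delta,n})\Rightarrow(\zeta^\delta,R^\delta)$. Here $R^\delta:=\theta^\delta(L)$ is the first time at which the occupation density of $\zeta^\delta$ at $0$ reaches $1$.*

In particular, both the stopped and the unstopped contours converge.

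**THEOREM 2 (The limit forest).** *Assume (4.1), and (4.2) for $\delta=0$. Then*

$$\xi^n\Rightarrow Y^{\rm for}:=\mathcal T(g^0\circ H_{\cdot\wedge L}).$$

*Moreover, $Q_{\tau^\delta}Y^{\rm for}=\mathcal T(\zeta^\delta_{\cdot\wedge R^\delta})$ for every $\delta\in[0,1)$.*

REMARK 4.2. By Lemma 4.1, the conditional laws of $\xi^n$ converge almost surely in a suitable coupling. They converge in probability in every coupling that satisfies (4.1).

For an individual sequence of paths, the condition $T^0_n\to\tau^0$ is necessary; it is used tacitly in (5.3) of [6]. Indeed, (4.1) gives $\liminf T_n^0\ge\tau^0$. If $T^0_n>t>\tau^0$ along a subsequence, then by (8.1) below the probability that $\xi^n$ reaches height $t$ tends to $1-e^{-2/s(t)}>0$ along it. But $Y^{\rm for}$ has height at most $\tau^0$.

REMARK 4.3. The case $\delta=0$ of Theorem 1 goes beyond [6]. It is compatible with the infinite quadratic variation found in Corollary 4.7 there, which excludes a semimartingale contour but not a continuous Markov one.

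For the next result, let $t_n\to t>0$. List in order the $N_n$ individuals alive at time $t_n$ in the first $n$ reactant trees, without cutting. Let $h^n_i$ be the height at which the lineages of the $i$th and $(i+1)$st separate, so that $h^n_i=0$ if they lie in different trees. Put

$$\Xi^n:=\sum_{1\le i<N_n}\delta_{(i/n,\,h^n_i)}.$$

**THEOREM 3 (The limit point process).** *Assume (4.1). Define a measure $\nu$ on $[0,t\wedge\tau^0)$ by*

$$\nu[0,h]=\frac{2}{\int_h^tX_r\,dr}.$$

*Let $\Pi$ be a Poisson process on $[0,\infty)\times[0,t\wedge\tau^0)$ with intensity $dl\otimes\nu$, and let $J$ be an independent Poisson variable with mean $\nu\{0\}$. Let $Y_t$ be the first coordinate of the $J$th point of $\Pi$ at height $0$, with $Y_t=0$ if $J=0$. Then*

$$(N_n/n,\ \Xi^n)\Rightarrow(Y_t,\ \Pi|_{\{l<Y_t\}}).$$

REMARK 4.4. Given the limit mass $Y_t$, the points of positive height are thus Poisson with intensity $\mathbf 1_{[0,Y_t]}\,dl\otimes2X_h(\int_h^tX_r\,dr)^{-2}dh$. The points at height $0$ form a Poisson process stopped at its $J$th point. The factor $2$ is absent in [6] because formula (8.1) there takes the birth and death rates each equal to the branching rate. In the model each is half of it.

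### 4.2. Joint law of the catalyst and reactant

Let $(B,D)$ be a copy of $(H_{\cdot\wedge L},L)$, independent of $H$. The increasing rearrangement of $B$, continued as a constant after $D$, is

$$B^*(y):=\inf\{t\ge0:\ \mathrm{Leb}\{u\le D:B_u\le t\}\ge y\wedge D\}.$$

**THEOREM 4 (The limit pair).** *Under the annealed law,*

$$(\eta^n,\xi^n)\Rightarrow\big(\mathcal T(B),\ \mathcal T(B^*\circ H_{\cdot\wedge L})\big).$$

*The occupation density of $B$ is a Feller diffusion $X$. Given $B$, the second component is the forest $Y^{\rm for}$ in the medium $X$.*

## 5. Construction of the coupling

Let $H^n$ be the contour, at speed $2n$, of an infinite sequence of independent trees with constant branching rate $n$. Let $L^k_n$ be the time at which it completes $kn$ trees, and put $L_n:=L_n^1$.

The first lemma is classical. Step 1 of its proof is the description of the contour in [10, 12, 2], and the path $W^n$ in Step 2 is Kac's telegraph process [7].

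**LEMMA 5.1 (Constant rate).** *The processes $H^n$ and $H$ can be realized on one probability space so that, almost surely, $H^n\to H$ locally uniformly and $L^k_n\to L^k$ for all $k\in\mathbb N$.*

PROOF. STEP 1 (One tree). Starting from a newborn individual, follow the first child at each branching until a leaf is reached. Events with no children and with two children each occur at rate $n/2$. So this line has an exponential length with mean $2/n$. The second children are attached to it at the points of an independent Poisson process of rate $n/2$, and they start independent lines of the same kind.

The contour climbs a line to its leaf without revealing these points. It then descends until it meets an unused point, where it climbs a fresh line. The ancestral path below its current position has so far only been climbed, so the unused points on that path still form a Poisson process of rate $n/2$. Hence the rises and falls are independent exponentials with mean $2/n$, until the contour returns to $0$.

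STEP 2 (Donsker's theorem). Let $W^n$ start at $0$ and alternately rise and fall forever, at speed $2n$, by independent exponential amounts with mean $2/n$. A rise followed by a fall has displacement with mean $0$ and variance $8/n^2$, and duration with mean $2/n^2$. The largest of $O(n^2)$ such exponentials tends to $0$ in probability. Donsker's theorem and the law of large numbers therefore give $W^n\Rightarrow W$.

By Skorohod's representation we may assume that $W^n\to W$ locally uniformly, almost surely. Then $K^n_u:=-\min_{v\le u}W^n_v$ converges locally uniformly to $K$.

STEP 3 (Reflection). By Step 1 and lack of memory, $W^n+K^n$ consists of contours of independent trees, each followed by a pause at $0$. During the pauses $K^n$ grows at speed $2n$, by independent exponential amounts with mean $2/n$. Deleting the pauses realizes $H^n$:

$$H^n\big(u-K^n_u/(2n)\big)=W^n_u+K^n_u .$$

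Lemma 2.1 now gives $H^n\to H$.

Let $u_n$ be the end of pause number $kn$, and put $G_n:=K^n_{u_n}$. This sum of $kn$ exponentials has mean $2k$ and fourth central moment $O(n^{-2})$. So $G_n\to2k$ almost surely, by Borel–Cantelli. Almost surely $K<2k$ before $L^k$ and $K>2k$ after $L^k$. Hence $u_n\to L^k$, and $L^k_n=u_n-G_n/(2n)\to L^k$. □

Now fix the medium and $\delta\in[0,1)$, and drop $\delta$ from the notation. Put

$$s_n(t):=\int_0^tX^n_r\,dr,\qquad a_n:=s_n(T_n),\qquad a:=s(\tau).$$

Let $g_n(y)$ be the unique $t\in[0,T_n]$ with $s_n(t)=y\wedge a_n$. The function $g_n$ is piecewise linear. Its right derivative and the associated clock are

$$g_n'(y)=\frac{\mathbf 1\{y<a_n\}}{X^n_{g_n(y)}},\qquad\theta_n(u):=\int_0^ug_n'(H^n_v)\,dv . \tag{5.1}$$

**LEMMA 5.2 (Change of height).**

(i) *The reactant can be realized so that*

$$C^n\circ\theta_n=g_n\circ H^n,\qquad R^n=\theta_n(L_n). \tag{5.2}$$

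(ii) *Under (4.1) and (4.2), $g_n\to g$ uniformly. Also $g_n'(y_n)\to g'(y)$ whenever $y_n\to y\ne a$.*

PROOF. (i) Cut the constant-rate trees at height $a_n$, and move each point of height $y$ to height $g_n(y)$. In the new forest, an individual born at $t_0$ is still alive at $t\in[t_0,T_n)$ with probability

$$e^{-n(s_n(t)-s_n(t_0))}=\exp\Big(-\int_{t_0}^tnX^n_r\,dr\Big).$$

Offspring numbers, order and the branching property are unchanged. So the new forest is the reactant forest cut at $T_n$.

The traversal of the old forest induces a depth-first traversal of the new one. At time $u$ it has height $g_n(H^n_u)$ and speed $2n\,g_n'(H^n_u)$. By that time it has therefore covered the distance $2n\,\theta_n(u)$, which is (5.2).

(ii) We have $s_n\to s$ locally uniformly and $a_n\to a$. Let $y_n\to y\in[0,\infty]$. Every limit point $t$ of $g_n(y_n)$ lies in $[0,\tau]$ and satisfies $s(t)=y\wedge a$. Hence $g_n(y_n)\to g(y)$, and uniform convergence follows by compactness of $[0,\infty]$. The second claim follows from (4.1), (4.3) and (5.1), since $X_{g(y)}>0$ for $y<a$. □

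## 6. Proof of the limit for the reactant contour (Theorem 1)

STEP 1 (The limit process). We have $\theta(u)=\int g'(y)\ell^y_u\,dy\le\tau\max_y\ell^y_u<\infty$. Also $\theta(\infty)=\infty$, because $H$ is recurrent and $g'\ge1/\max X$ on $[0,a)$. So $\theta$ is a clock.

On an interval where $\theta$ is constant we have $H\ge a$, and hence $g\circ H=\tau$. Thus (4.4) defines $\zeta$ unambiguously. It is continuous because $\theta:[0,U]\to[0,\theta(U)]$ is a quotient map for every $U$.

As $\varepsilon\downarrow0$,

$$\frac1\varepsilon\int_0^{\theta(u)}\mathbf 1\{\zeta_r<\varepsilon\}\,dr=\frac1\varepsilon\int_0^{s(\varepsilon)}\ell^y_u\,g'(y)\,dy\longrightarrow\ell^0_u=K_u/2 .$$

This gives the stated description of $R=\theta(L)$.

STEP 2 (Convergence). Work in the coupling of Section 5. Almost surely $g_n\circ H^n\to g\circ H$ locally uniformly, and $L_n\to L$. By (5.2) and Lemma 2.1, it remains to show that $\theta_n\to\theta$. Since $H$ spends zero time at $a$, Lemma 5.2(ii) gives

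$$g_n'(H^n_v)\to g'(H_v)\quad\text{for almost every }v. \tag{6.1}$$

If $\delta>0$, then $g_n'\le1/\delta$, and bounded convergence proves (ii).

For the additional case $\delta=0$ we compare expectations. By criticality a reactant tree cut at $T_n$ has mean length $T_n$. Each edge is traversed twice at speed $2n$, so $\mathbb E\,\theta_n(L_n^k)=kT_n$.

By Tanaka's formula, $(H\wedge y)-K+2\ell^y$ is a martingale. Stopping it at $L^k\wedge u$ and letting $u\to\infty$ gives $\mathbb E\,\ell^y_{L^k}=k$. Hence

$$\mathbb E\,\theta(L^k)=k\tau=\lim_n\mathbb E\,\theta_n(L^k_n).$$

By (6.1) and Scheffé's lemma,

$$g_n'(H^n_v)\mathbf 1\{v\le L^k_n\}\to g'(H_v)\mathbf 1\{v\le L^k\}\quad\text{in }L^1(\mathbb P\otimes dv).$$

Since $L^k\uparrow\infty$, it follows that $\theta_n\to\theta$ locally uniformly in probability. Lemma 2.1, applied along almost surely convergent subsequences, proves (ii).

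STEP 3 (Existence). Let $f\in\mathcal D$ with $f'=X\phi$, and put $F:=f\circ g$. Since $\phi(\tau)=0$, we have $F'=\phi\circ g$ on all of $[0,\infty)$. So $F'$ is bounded and absolutely continuous, $F'(0)=0$, and $2F''=((Af)\circ g)\,g'$. By the Itô–Tanaka formula,

$$F(H_u)-\int_0^u2F''(H_v)\,dv=f(\zeta_{\theta(u)})-\int_0^{\theta(u)}Af(\zeta_r)\,dr$$

is a martingale. Up to the stopping time $\inf\{u:\theta(u)\ge r\}$ it is bounded by $\|f\|_\infty+r\|Af\|_\infty$. Optional stopping at these times shows that $\zeta$ solves the martingale problem. Starting $H$ from $s(\zeta_0)$ gives a solution with any prescribed initial law.

STEP 4 (Uniqueness). Fix $\lambda>0$ and $\psi\in\mathcal D$. Consider on $[0,\tau]$ the linear system

$$f'=X\phi,\qquad2\phi'=\lambda f-\psi,\qquad\phi(0)=0 .$$

The solution of the homogeneous system with $f(0)=1$ has $f\ge1$, and hence $\phi(\tau)>0$. Adding a multiple of it to a particular solution, we obtain a solution with $\phi(\tau)=0$. Approximate $\phi'$ uniformly by polynomials with integral zero over $[0,\tau]$. Integration then gives $f_j\in\mathcal D$ with $f_j\to f$ and $Af_j\to\lambda f-\psi$ uniformly.

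Every solution $Z$ of the martingale problem therefore satisfies

$$\mathbb Ef(Z_r)=\mathbb Ef(Z_0)+\int_0^r\big(\lambda\,\mathbb Ef(Z_v)-\mathbb E\psi(Z_v)\big)\,dv .$$

As $f$ is bounded, this implies

$$\int_0^\infty e^{-\lambda r}\,\mathbb E\psi(Z_r)\,dr=\mathbb Ef(Z_0).$$

The function $r\mapsto\mathbb E\psi(Z_r)$ is continuous because $\psi\in\mathcal D$. By uniqueness of Laplace transforms, it is determined by the law of $Z_0$.

Finally, writing $\psi'=X\chi$,

$$\mathbb E\psi(Z_r)=\psi(0)+\int_0^\tau\chi(t)X_t\,\mathbb P\{Z_r>t\}\,dt .$$

Here $\chi$ is any $C^2$ function vanishing at the endpoints, and $X>0$ on $[0,\tau)$. So the law of $Z_r$ is determined, and the criterion of Section 2 proves (i). □

## 7. Proof of convergence of the reactant forests (Theorem 2)

Take $\delta=0$. By (5.2) and (2.2), $\xi^n=\mathcal T(g_n\circ H^n_{\cdot\wedge L_n})$. Then (2.1) and Lemmas 5.1 and 5.2 give, almost surely,

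$$d_{\rm GH}(\xi^n,Y^{\rm for})\le2\|g_n-g\|_\infty+2\|g\circ H^n_{\cdot\wedge L_n}-g\circ H_{\cdot\wedge L}\|_\infty\longrightarrow0 .$$

For every $\delta$ we have $g^\delta=g^0\wedge\tau^\delta$. So (2.2) and (4.4) give

$$Q_{\tau^\delta}Y^{\rm for}=\mathcal T(g^\delta\circ H_{\cdot\wedge L})=\mathcal T(\zeta^\delta_{\cdot\wedge R^\delta}).\qquad\square$$

## 8. Proof for the limit point process (Theorem 3)

As in [13] and [6], we apply Poisson approximation to independent branch heights.

Let $V$ be the sign of the slope of $W^n$. It flips at rate $n^2$, so $W^n+V/n$ is a martingale. Start the path at $0$ going up, and let $p$ be the probability that it reaches $z>0$ before returning to $0$. Optional stopping gives $1/n=p(z+1/n)-(1-p)/n$, that is,

$$p=p_n(z):=\frac1{1+nz/2}. \tag{8.1}$$

By symmetry the same formula holds for downward excursions.

Extend $(h^n_i)$ to the infinite sequence of trees, and put $y_n:=s_n(t_n)$. By Lemma 5.2(i) with $\delta=0$, we have $h^n_i=g_n(m_i)$, where $m_i$ is the minimum of $H^n$ between its $i$th downcrossing of $y_n$ and the next upcrossing. By lack of memory the $m_i$ are i.i.d. For every $h\in[0,t\wedge\tau^0)$, including $h=0$, and for large $n$,

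$$n\,\mathbb P\{h^n_1\le h\}=n\,p_n\big(y_n-s_n(h)\big)\longrightarrow\nu[0,h].$$

For i.i.d. marks, vague convergence of $n\,\mathbb P\{h_1^n\in\cdot\}$ to $\nu$ implies $\sum_{i\ge1}\delta_{(i/n,h^n_i)}\Rightarrow\Pi$ ([14], Proposition 3.21). The mass at $0$ converges separately, so we may treat the mark $0$ as an additional isolated point. The positions of the successive zeros then converge jointly with the point measure.

Let $J_n$ count those of the first $n$ constant-rate trees that reach $y_n$. It is binomial with parameters $n$ and $p_n(y_n)$, so $J_n\Rightarrow J$. It is independent of the sequence of trees that reach $y_n$, and hence of $(h^n_i)_{i\ge1}$.

Finally, $N_n$ is the index of the $J_n$th zero of $(h_i^n)$, with $N_n=0$ if $J_n=0$. The points of $\Pi$ have distinct positive first coordinates, so restriction to the left of the $J$th zero is almost surely continuous. The continuous mapping theorem completes the proof. □

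## 9. Proofs for the joint law (Theorem 4 and Lemma 4.1)

PROOF OF THEOREM 4. Let $B^n$ be the contour of $\eta^n$ at speed $2n$, and let $D_n$ be its duration. By Lemma 5.1, $(B^n,D_n)\Rightarrow(B,D)$. The part of $\eta^n$ below height $t$ has length $ns_n(t)$ and is traversed twice. Hence

$$\int_0^tX^n_r\,dr=\mathrm{Leb}\{u\le D_n:B^n_u\le t\}. \tag{9.1}$$

This is the discrete Ray–Knight identity (compare [2]).

The triples $(B^n,D_n,X^n)$ are tight, since their components converge. As $B$ spends zero time at each level, (9.1) shows that every limit point $(B,D,X)$ satisfies

$$\int_0^tX_r\,dr=\mathrm{Leb}\{u\le D:B_u\le t\},\qquad t\ge0 . \tag{9.2}$$

Thus $X$ is the occupation density of $B$. This determines the limit law, so the triples converge. By Skorohod's representation we may take the convergence to be almost sure, and then (4.1) holds because $X$ is continuous.

The left side of (9.2) first attains its final value at $\tau^0$, and the right side does so at $\max B$. Therefore $g^0=B^*$ and

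$$T^0_n=\max B^n\longrightarrow\max B=\tau^0. \tag{9.3}$$

So Theorem 2 applies to almost every realization. Also $\eta^n=\mathcal T(B^n)\to\mathcal T(B)$ by (2.1). For bounded continuous $\Phi$ and $\Psi$, bounded convergence now gives

$$\mathbb E[\Phi(\eta^n)\Psi(\xi^n)]=\mathbb E\big[\Phi(\eta^n)\,\mathbb E[\Psi(\xi^n)\mid X^n]\big]\longrightarrow\mathbb E\big[\Phi(\mathcal T(B))\,\Psi(\mathcal T(B^*\circ H_{\cdot\wedge L}))\big].$$

Such products determine weak convergence of pairs. □

PROOF OF LEMMA 4.1. The coupling just constructed proves the last assertion. Now take any coupling that satisfies (4.1). Since $X>\delta$ on $[0,\tau^\delta)$, we have $\liminf T^\delta_n\ge\tau^\delta$.

If $\delta>0$, the diffusion $X$ is nondegenerate at $\delta$. So it almost surely takes values below $\delta$ immediately after $\tau^\delta$, and (4.1) gives $\limsup T_n^\delta\le\tau^\delta$.

If $\delta=0$, put $\Delta_n:=e^{-T^0_n}-e^{-\tau^0}$. The lower bound gives $\mathbb E\Delta_n^+\to0$. By (9.3), $T^0_n\Rightarrow\tau^0$, so $\mathbb E\Delta_n\to0$. Hence $\mathbb E|\Delta_n|=2\,\mathbb E\Delta_n^+-\mathbb E\Delta_n\to0$. □
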